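\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\scp}{\operatorname{sc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\title{When Can Probabilistic Circuits Approximate\\ Determinantal Point Processes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

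\begin{document}
\maketitle

\begin{abstract}
Agarwal and Bl\"aser (ICML 2024) showed that probabilistic generating circuits, and with them determinantal point processes (DPPs), are probabilistic circuits (PCs) that have given up two syntactic properties: nonnegative weights and decomposability. We ask what these properties cost when the target only has to be approximated. For every well-conditioned DPP, and for every strongly Rayleigh distribution observed through constant noise, we find the governing parameter. It is the information width $w$, the largest mutual information across a cut of the best vtree. A single squared PC of size $\exp(O((w+\log n)\log^2 n))$ achieves total variation error $1/n$. Conversely, even error $0.99$ requires size $\exp(\Omega(w))$ from monotone PCs, sums of compatible squares, positive semidefinite PCs, structured PCs with arbitrary signs, and all mixtures of these.

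Two separations complete the picture. There are explicit DPPs at distance $1-e^{-\Omega(n)}$ from all such circuits of size $e^{o(n)}$. There are also explicit DPPs of constant width, which therefore have quasipolynomial squared approximations, at distance $1-o(1)$ from every monotone decomposable PC of size $\exp(n^{1/80})$. So negative weights are both sufficient and necessary for attaining the width bound.
\end{abstract}

\section{Introduction}

A probabilistic model is called tractable if queries such as marginalization can be answered exactly and efficiently. Two prominent families of such models are \emph{probabilistic circuits (PCs)} \citep{choi} and \emph{determinantal point processes (DPPs)} \citep{kulesza}. The former owe their tractability to the way the circuit is wired, the latter to linear algebra.

\citet{martens} proved that decomposable PCs with nonnegative weights need exponential size to represent a uniformly random spanning tree. \citet{zhang20} concluded that these PCs do not contain the DPPs, which led \citet{zhang21} to introduce \emph{probabilistic generating circuits (PGCs)} as a common generalization. \citet{agarwal} and, independently, \citet{broadrick} then showed that a PGC can be rewritten as a PC with negative weights that computes a set-multilinear polynomial. That PC need not be decomposable, and nothing in its structure guarantees a nonnegative output. Another line of work admits negative weights while keeping both guarantees, by squaring the circuit or by passing positive semidefinite matrices along its wires \citep{loconte24,loconte25,wang,zuidberg}.

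Most comparisons between these models concern exact representation. A learned model, however, is only meant to be close to its target, and an exact lower bound may rest on events of negligible probability. Moreover, one hard example says little about the kernel that somebody actually wants to use. We would like to know which DPPs can be approximated by small circuits, and whether negative weights help in doing so.

For well-conditioned kernels, we answer both questions. The logarithm of the best circuit size is, up to polylogarithmic factors, a mutual information. Squaring a single structured circuit attains this bound, none of the more elaborate ways of guaranteeing nonnegativity mentioned above can beat it, and circuits without negative weights can miss it by an exponential margin.

\section{Probabilistic circuits}

We consider random variables $X_1,\dots,X_n$ with values in $\{-1,1\}$, where $n\ge2$. A \emph{PC} is a directed acyclic graph whose leaves compute real functions of one variable and whose inner nodes compute weighted sums or products of two children. Node $v$ computes a function $f_v$ of the variables in its \emph{scope} $\scp(v)\subseteq[n]$. The size is the number of nodes and edges.

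From now on, all PCs are \emph{decomposable} (the children of a product have disjoint scopes) and \emph{smooth} (the children of a sum have equal scopes). Requiring smoothness costs at most a factor $O(n)$. A PC is \emph{monotone} if its weights and leaf functions are nonnegative.

A \emph{vtree} is a rooted binary tree with leaf set $[n]$. Its scopes are the sets of leaves below its nodes. Every vtree has a \emph{balanced} scope $S$, meaning $n/3\le|S|\le2n/3$. A PC is \emph{structured} if all its products split their scopes as one fixed vtree does. If $f\neq0$ has a structured PC of size $s$ with real weights, then multiplying all pairs of nodes of equal scope gives a structured PC of size $O(s^2)$ for the distribution $f^2/\sum_xf(x)^2$. We call this a \emph{squared PC}.

Our lower bound holds for the following model, in which nonnegativity is certified node by node. It is a circuit version of the cone factorizations of \citet{gouveia}.

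\begin{definition}
In a \emph{conic PC}, each node $v$ carries a convex cone $0\in\cK_v\subseteq\R^{d_v}$ and computes a function $f_v\colon\{-1,1\}^{\scp(v)}\to\cK_v$.
\begin{itemize}
\item A leaf computes any such function of one variable.
\item A sum node computes $\sum_uA_uf_u$ from children of the same scope, where each $A_u$ is linear and maps $\cK_u$ into $\cK_v$.
\item A product node computes $B(f_u,f_{u'})$ from children with disjoint scopes, where $B$ is bilinear and maps $\cK_u\times\cK_{u'}$ into $\cK_v$.
\end{itemize}
The root has scope $[n]$ and cone $\R_{\ge0}$. The \emph{dimension} of the circuit is $\sum_vd_v$.
\end{definition}

\begin{example}
Taking every cone to be $\R_{\ge0}$ gives the monotone PCs. Taking cones of positive semidefinite matrices, with Kronecker products and positive maps, gives the decomposable circuits of \citet{zuidberg}. Neither kind has to be structured.
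\end{example}

\begin{example}
A structured PC of size $s$ with arbitrary real weights and nonnegative output is a conic PC of dimension $O(s)$. For each node of the vtree, collect the gates with that scope into a vector, and take the cone generated by the values of this vector. This covers squared PCs and sums of compatible squares. Mixtures of conic PCs are again conic, even if they use different vtrees.
\end{example}

\section{Determinantal point processes and zero-free distributions}

We identify $x\in\{-1,1\}^n$ with the set $\{i:x_i=1\}$. A distribution $\mu$ has the generating polynomial $G_\mu(y)=\sum_x\mu(x)\prod_{i:x_i=1}y_i$, which is what a PGC computes. It will be convenient to change variables and work with
\[
P_\mu(z)=\E_\mu\prod_{i=1}^n(1+z_iX_i)
=G_\mu\Big(\frac{1+z_1}{1-z_1},\dots,\frac{1+z_n}{1-z_n}\Big)\prod_{i=1}^n(1-z_i).
\]
This polynomial is multiaffine, $P_\mu(0)=1$, and $P_\mu(x)=2^n\mu(x)$ for $x\in\{-1,1\}^n$.

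\begin{definition}
Let $0<\rho<1$. We call $\mu$ \emph{$\rho$-zero-free} if $P_\mu(z)\ne0$ for all $z\in\mathbb C^n$ with $\|z\|_\infty<1/\rho$.
\end{definition}

\begin{example}
The DPP with marginal kernel $K$ has $G_\mu(y)=\det(\Id+\diag(y-1)K)$. Hence
\begin{equation}\label{eq:dpp}
P_\mu(z)=\det\big(\Id+\diag(z)(2K-\Id)\big),\qquad
\E_\mu\prod_{i\in A}X_i=\det\big((2K-\Id)_A\big),
\end{equation}
and $\mu$ is $\rho$-zero-free whenever $\|2K-\Id\|\le\rho$. We call such DPPs \emph{well-conditioned}. For an L-ensemble, $K=L(\Id+L)^{-1}$, this says that the eigenvalues of $L$ lie in $[1/\kappa,\kappa]$, where $\kappa=(1+\rho)/(1-\rho)$. No sparsity is assumed.
\end{example}

\begin{example}
A distribution $\mu$ is \emph{strongly Rayleigh} if $G_\mu$ has no zero with all coordinates in the open upper half-plane. Then the homogenization of $G_\mu$ has the same property \citep{borcea}. Rotating all variables shows that $G_\mu$ has no zero with all coordinates in the open right half-plane, so $P_\mu(z)\ne0$ for $\|z\|_\infty<1$. Flipping each bit independently with probability $\eta\in(0,1/2)$ replaces $P_\mu(z)$ by $P_\mu((1-2\eta)z)$. The noisy distribution is therefore $(1-2\eta)$-zero-free.
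\end{example}

For $S\subseteq[n]$ with complement $\bar S$, let $\mu_S$ be the marginal on $S$ and put $\nu_S=\mu_S\otimes\mu_{\bar S}$. Since $P_{\nu_S}(z)=P_\mu(z_S,0)P_\mu(0,z_{\bar S})$, the distribution $\nu_S$ is $\rho$-zero-free if $\mu$ is. The mutual information across $S$ is $I_S=\KL(\mu\|\nu_S)$.

\begin{definition}
The \emph{information width} of $\mu$ is
\[
w(\mu)=\min_{\text{vtrees }\mathcal T}\ \max_{\text{scopes }S\text{ of }\mathcal T}I_S .
\]
\end{definition}

\section{Our results}

Let $\mu$ be $\rho$-zero-free for a fixed $\rho$, and let $w=w(\mu)$. In Section~\ref{sec:upper} we show that a squared PC of size $\exp(O((w+\log n)\log^2n))$ is within total variation distance $1/n$ of $\mu$. In Section~\ref{sec:lower} we show that a conic PC of dimension $s$ is at distance at least $1-4se^{-\Omega(w)}$. Together, these bounds characterize approximability: a zero-free distribution has approximating conic PCs of quasipolynomial dimension if and only if its width is polylogarithmic.

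Mutual information has been used before as an indicator of whether tensor networks suit a data set \citep{convy}. It only bounds the entanglement of $\sqrt\mu$ from below, however. Even a small entanglement entropy does not in general give a small tensor network \citep{schuch}, and the usual sufficient condition involves R\'enyi entropies of order below one \citep{verstraete}. What closes this gap here is the main technical result, proved in Section~\ref{sec:conc}: between zero-free distributions, the R\'enyi divergences of order near one agree up to constants that do not depend on $n$.

As a first consequence, PGCs remain exponentially more succinct than conic PCs under approximation. For an explicit DPP, every conic PC of subexponential dimension loses a constant amount of log-likelihood \emph{per variable}. We also show that uniform spanning trees cannot be approximated. For spanning trees, the bound of \citet{martens} allows only arbitrarily small error, and that of \citet{chattopadhyay} concerns a specific perturbation. Both are for monotone circuits. \citet{leland} prove a lower bound at constant total variation distance for PCs that are also deterministic.

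In Section~\ref{sec:monotone} we prove that the upper bound fails without negative weights, already for a DPP of width at most $\log3$. \citet{loconte24} separate squared PCs from structured monotone PCs for exact representation, and \citet{ambainis} separate quantum from classical approximate sampling across one fixed cut. Our separation allows error tending to one and holds against all monotone PCs, structured or not.

Three limitations should be stated. Our constants depend on $\rho$, so the characterization does not cover arbitrarily ill-conditioned kernels. The upper bound is a statement about existence, not a learning algorithm. Finally, we do not obtain exponential bounds for decomposable PCs in which terms with different vtrees cancel freely. That would be an exponential lower bound for syntactically multilinear circuits, which to our knowledge is open. The recently announced separations of $\mathsf{VP}$ from $\mathsf{VNP}$ give quasipolynomial bounds for unrestricted circuits (see the account in \citealp{sheshadri}), and \citet{zhu} prove bounds for sums of restricted branching programs under Euclidean error. We use none of these results.

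\section{Information theory basics}

Logarithms are natural. The letters $c$ and $C$, and the constants hidden in $O(\cdot)$, are positive, depend only on $\rho$ unless stated otherwise, and may change from line to line. The following facts can be found in \citet{boucheron} and \citet{tsybakov}.

The total variation distance satisfies
\begin{equation}\label{eq:bh}
1-\TV(\mu,q)=\sum_x\min(\mu(x),q(x))\ge\tfrac12e^{-\KL(\mu\|q)}.
\end{equation}
We use the chain rule for $\KL$ freely. It implies that $I_S\le\KL(\mu\|\pi)$ for every distribution $\pi$ that is a product across $S$. The divergence between two distributions on $\{-1,1\}$ with means $m$ and $m'$ is at least $(m-m')^2/2$ (Pinsker's inequality), and it is at most $C(m-m')^2$ if $|m'|\le\rho$. The Gibbs variational principle states that
\begin{equation}\label{eq:gibbs}
\log\E_\mu e^F=\max_\pi\big(\E_\pi F-\KL(\pi\|\mu)\big).
\end{equation}
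If $\Lambda(\theta)=\log\E_\mu e^{\theta F}$ and $\pi_\theta\propto e^{\theta F}\mu$, then
\begin{equation}\label{eq:herbst}
\Lambda'(\theta)=\E_{\pi_\theta}F,\qquad
\Big(\frac{\Lambda(\theta)}\theta\Big)'=\frac{\KL(\pi_\theta\|\mu)}{\theta^2},\qquad
\lim_{\theta\to0}\frac{\Lambda(\theta)}\theta=\E_\mu F.
\end{equation}

We write $z^i$ for the vector $z$ with its $i$th coordinate negated, and $\Delta_iF(x)=F(x)-F(x^i)$. The positive and negative parts of a number $t$ are $t_+$ and $t_-$.

\section{Zero-free distributions have concentrated likelihood ratios}
\label{sec:conc}

\begin{theorem}\label{thm:conc}
There is $\lambda=\lambda(\rho)\in(0,1]$ with the following property. If $\mu$ and $\nu$ are $\rho$-zero-free, $\ell=\log(\mu/\nu)$ and $D=\KL(\mu\|\nu)$, then
\[
\E_\mu e^{-\lambda\ell}\le e^{-cD}\qquad\text{and}\qquad\E_\mu e^{\lambda\ell}\le e^{CD}.
\]
\end{theorem}

The point is that $n$ does not appear. Concentration for Lipschitz functions would only control $\ell$ to within $\sqrt n$, which is useless at polylogarithmic width. The proof needs two lemmas.

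Let $\mu$ be $\rho$-zero-free and $P=P_\mu$. On the polydisc $\|z\|_\infty<1/\rho$, let $h=\log P$ be the branch with $h(0)=0$, and define $m_i=m_i^\mu$ by
\[
P(z)=P(z)|_{z_i=0}\cdot\big(1+z_im_i(z)\big).
\]
The function $m_i$ does not depend on $z_i$. If $i\notin R$ and $z$ equals $x_R$ on $R$ and zero elsewhere, then $m_i(z)=\E_\mu[X_i\mid X_R=x_R]$.

\begin{lemma}\label{lem:analytic}
The following statements hold.
\begin{enumerate}
\item[(a)] $|m_i|\le\rho$. On $[-1,1]^n$ the polynomial $P$ is positive, and changing one coordinate changes it by a factor of at most $\kappa=(1+\rho)/(1-\rho)$.
\item[(b)] For $z\in[-1,1]^n$ and all $i$, we have $\sum_k|\partial_i\partial_kh(z)|\le C$.
\item[(c)] For $z\in[-1,1]^n$, the matrix $\big(m_i(z)-m_i(z^k)\big)_{k,i}$ has absolute row and column sums at most $C$.
\item[(d)] For $0<\delta\le1$, some real polynomial of degree $O(\log(n/\delta))$ is within $\delta$ of $\log\mu$ everywhere on $\{-1,1\}^n$.
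\end{enumerate}
In particular, the Hessian in (b) and the matrix in (c) have operator norm at most $C$.
\end{lemma}

\begin{proof}
(a) If $|m_i(z)|>\rho$, then setting $z_i=-1/m_i(z)$ gives a zero in the polydisc. On the real cube, $P$ is real and nonzero, and $P(0)=1$. The factor $1+z_im_i$ lies in $[1-\rho,1+\rho]$ there.

(b) Let $r=\rho^{-1/2}>1$. For $\|z\|_\infty\le r$ we have $|\partial_ih|=|m_i/(1+z_im_i)|\le C$. Given $z\in[-1,1]^n$, let $u_k$ be the sign of $\partial_i\partial_kh(z)$. Apply Cauchy's estimate to the derivative at zero of $\zeta\mapsto\partial_ih(z+\zeta u)$ on the disc $|\zeta|\le r-1$.

(c) The diagonal entries vanish. For $i\neq k$, fix the other coordinates and write $P=\alpha_0+\alpha_1z_i+\alpha_2z_k+\alpha_3z_iz_k$. Then
\[
m_i(z)-m_i(z^k)=\frac{2z_k(\alpha_0\alpha_3-\alpha_1\alpha_2)}{(\alpha_0+\alpha_2z_k)(\alpha_0-\alpha_2z_k)},
\qquad
\partial_i\partial_kh(z)=\frac{\alpha_0\alpha_3-\alpha_1\alpha_2}{P(z)^2}.
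\]
By (a), the first expression is at most $2\kappa^3|\partial_i\partial_kh(z)|$ in absolute value. Now use (b) and the symmetry of the Hessian.

(d) This is the Taylor approximation of \citet{barvinok}. For $x\in\{-1,1\}^n$, the function $\zeta\mapsto h(\zeta x)$ is bounded by $Cn$ on $|\zeta|\le r$. Its $j$th Taylor coefficient is a real polynomial of degree at most $j$ in $x$, bounded by $Cnr^{-j}$. Truncate the series and recall that $\log\mu(x)=h(x)-n\log2$.
\end{proof}

The next lemma is a logarithmic Sobolev inequality for functions with bounded differences. Its proof uses the process behind the field dynamics of \citet{cfyz} and \citet{cheneldan}. The idea of restricting the test functions comes from \citet{anari}.

\begin{lemma}\label{lem:lsi}
Let $\mu$ be $\rho$-zero-free, let $|\Delta_iF|\le1$ everywhere for all $i$, and let $\pi\propto e^F\mu$. Then
\[
\KL(\pi\|\mu)\le C\,\E_\pi\sum_i(\Delta_iF)_+^2,
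\]
and the same holds with $(\Delta_iF)_-$ in place of $(\Delta_iF)_+$.
\end{lemma}

\begin{proof}
We have $\pi(x^i)\le e\kappa\,\pi(x)$ and $\Delta_iF(x^i)=-\Delta_iF(x)$. So the two versions agree up to a constant, and it suffices to prove the bound with $(\Delta_iF)^2$.

Draw $X$ and reveal each index $i$ with $X_i=1$ after an independent exponential time of mean one. Let $R_t$ be the set revealed by time $t$. Given $R_t=R$, the posterior of $X$ is the prior reweighted by $\prod_i(1+a_ix_i)$, where $a_i=1$ on $R$ and $a_i=\tanh(-t/2)$ elsewhere. Let $\pi'$ and $\mu'$ be the posteriors for the priors $\pi$ and $\mu$. Let $J(t)$ be the expectation of $\KL(\pi'\|\mu')$ when $X\sim\pi$, so that $J(0)=\KL(\pi\|\mu)$.

For $i\notin R$ put $p_i=\pi'(X_i=1)$ and $q_i=\mu'(X_i=1)$. Under the two priors, $i$ is revealed at rate $p_i$ and $q_i$, respectively. The chain rule, applied to a short time interval, gives
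\begin{equation}\label{eq:rate}
-J'(t)=\E\sum_{i\notin R_t}\Big(p_i\log\frac{p_i}{q_i}-p_i+q_i\Big)\le\E\,\Sigma,
\qquad
\Sigma:=\sum_{i\notin R_t}\KL\big(\mathrm{Ber}(p_i)\|\mathrm{Ber}(q_i)\big).
\end{equation}
We claim that for every $t$ and $R$,
\begin{equation}\label{eq:ei}
\Sigma\le(1+Ce^{-t})\KL(\pi'\|\mu').
\end{equation}

Let $Y_i=(1+X_i)/2$ for $i\notin R$. Put $\Lambda(\theta)=\log\E_{\mu'}e^{\langle\theta,Y\rangle}$ and $\Lambda_i(\theta_i)=\log\E_{\mu'}e^{\theta_iY_i}$. Let $z_i=\tanh((\theta_i-t)/2)$ outside $R$ and $z_i=1$ on $R$. Then $(1+a_iX_i)e^{\theta_iY_i}$ is a constant multiple of $1+z_iX_i$. These constants cancel in the difference
\[
\Lambda(\theta)-\sum_i\Lambda_i(\theta_i)=h(z)-h(a)-\sum_i\big(h(a+(z_i-a_i)e_i)-h(a)\big),
\]
where $e_i$ is the $i$th unit vector. The linear Taylor terms on the right cancel too, so by Lemma~\ref{lem:analytic}(b) the difference is at most $C\|z-a\|_2^2$. If $\|\theta\|_\infty=O(1)$, this is at most $Ce^{-2t}\|\theta\|_2^2$.

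Choose $\theta_i=\log\frac{p_i}{1-p_i}-\log\frac{q_i}{1-q_i}$. Under both posteriors, the odds of $X_i=1$ given all other variables are within a factor $e\kappa$ of $e^{-t}$. The same is then true of the marginal odds. Hence $\|\theta\|_\infty\le C$, and $\Lambda_i''\ge ce^{-t}$ between $0$ and $\theta_i$. As $\Lambda_i'(\theta_i)=p_i$, we get
\[
\Sigma=\sum_i\big(\theta_ip_i-\Lambda_i(\theta_i)\big)\ge ce^{-t}\|\theta\|_2^2.
\]
For $0\le\alpha\le1$, convexity gives $\Lambda_i(\alpha\theta_i)\le\alpha\Lambda_i(\theta_i)$. By \eqref{eq:gibbs},
\[
\KL(\pi'\|\mu')\ge\alpha\langle\theta,p\rangle-\Lambda(\alpha\theta)\ge(\alpha-b\alpha^2)\Sigma,\qquad b=Ce^{-t}.
\]
For $\alpha=1/(1+2b)$ we have $\alpha-b\alpha^2\ge1/(1+4b)$. This proves \eqref{eq:ei}.

Combining \eqref{eq:rate} and \eqref{eq:ei} gives $-J'\le(1+Ce^{-t})J$. Hence $J(0)\le e^C\cdot e^tJ(t)$ for all $t$, and it remains to let $t\to\infty$ with $n$ fixed. The law of $R_t$ tends to $\pi$. Let $x$ correspond to $R$, and put $u_i=\pi(x^i)/\pi(x)$ and $v_i=\mu(x^i)/\mu(x)$ for $i\notin R$. Up to terms of order $e^{-2t}$, the posteriors give $x^i$ the masses $e^{-t}u_i$ and $e^{-t}v_i$ and put the remaining mass on $x$. Therefore
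\[
e^t\KL(\pi'\|\mu')\longrightarrow\sum_{i\notin R}\Big(u_i\log\frac{u_i}{v_i}-u_i+v_i\Big)
\le\sum_{i\notin R}\frac{(u_i-v_i)^2}{v_i}\le C\sum_i(\Delta_iF(x))^2,
\]
because $v_i\le\kappa$ and $u_i/v_i=e^{-\Delta_iF(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
We compare $\ell$ with a sum of squares $V$, and then show that $V$ is concentrated. Let $g_i=m_i^\mu-m_i^\nu$ and $g=(g_1,\dots,g_n)$. Draw $u$ uniformly from $[0,1]$, and then draw independent bits $\xi_1,\dots,\xi_n\in\{0,1\}$ of mean $u$. Define
\[
V(x)=\E_\xi\,\|g(\xi_1x_1,\dots,\xi_nx_n)\|_2^2.
\]

\textbf{Step 1:} For every distribution $\pi$,
\begin{equation}\label{eq:step1}
\tfrac14\E_\pi V-C\KL(\pi\|\mu)\le\E_\pi\ell\le C\,\E_\pi V+C\KL(\pi\|\mu).
\end{equation}
Fix an order of the variables. Let $m$, $m'$ and $b$ be the means of $X_i$ given its predecessors under $\mu$, $\nu$ and $\pi$. The function $\ell$ is the sum over $i$ of $\log\frac{1+x_im}{1+x_im'}$. Given the predecessors, the expectation of this term under $\pi$ is the divergence between the laws with means $m$ and $m'$, plus
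\[
(b-m)(\artanh m-\artanh m').
\]
The divergence lies between $\frac12(m-m')^2$ and $C(m-m')^2$. As $|m|,|m'|\le\rho$, the displayed term is at most $\frac14(m-m')^2+C(b-m)^2$ in absolute value. By Pinsker's inequality and the chain rule, the terms $\E_\pi(b-m)^2$ sum to at most $2\KL(\pi\|\mu)$.

Now average over a uniformly random order. The predecessors of $i$ are distributed as $\{k\ne i:\xi_k=1\}$, and $g_i$ ignores its $i$th argument. So the terms $(m-m')^2$ sum on average to $V(x)$, which proves \eqref{eq:step1}. For $\pi=\mu$ we obtain
\begin{equation}\label{eq:VD}
cD\le\E_\mu V\le4D.
\end{equation}

\textbf{Step 2:} For every distribution $\pi$,
\begin{equation}\label{eq:step2}
\tfrac12\E_\mu V-C\KL(\pi\|\mu)\le\E_\pi V\le2\,\E_\mu V+C\KL(\pi\|\mu).
\end{equation}
Write $z=(\xi_ix_i)_i$ and $M_{ki}=g_i(z)-g_i(z^k)$. Then
\[
\Delta_kV(x)=\E_\xi\sum_i\big(2M_{ki}\,g_i(z)-M_{ki}^2\big).
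\]
By Lemma~\ref{lem:analytic}(a) and (c), $|\Delta_kV|\le C$. Dropping the negative terms and using Jensen's inequality and the bound on $\|M\|$ gives
\[
\sum_k(\Delta_kV(x))_+^2\le4\,\E_\xi\|Mg(z)\|_2^2\le CV(x).
\]
We continue as usual for self-bounding functions \citep{boucheron}. Let $\Lambda(\theta)=\log\E_\mu e^{\theta V}$. Apply Lemma~\ref{lem:lsi} to $\theta V$, with positive parts if $\theta>0$ and negative parts if $\theta<0$. By \eqref{eq:herbst}, there are constants $C_1$ and $\theta_0\le1/(2C_1)$ such that $(\Lambda/\theta)'\le C_1\Lambda'$ for $0<|\theta|\le\theta_0$. Integrating over $[0,\theta_0]$ and over $[-\theta_0,0]$ yields
\[
\Lambda(\theta_0)\le\frac{\theta_0\E_\mu V}{1-C_1\theta_0}\le2\theta_0\E_\mu V,
\qquad
\Lambda(-\theta_0)\le-\frac{\theta_0\E_\mu V}{1+C_1\theta_0}\le-\frac{\theta_0}2\E_\mu V.
\]
Now \eqref{eq:step2} follows from \eqref{eq:gibbs} with $F=\pm\theta_0V$.

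\textbf{Step 3:} By \eqref{eq:step1}, \eqref{eq:VD} and \eqref{eq:step2}, there is a constant $C_2\ge1$ such that every $\pi$ satisfies
\[
cD-C_2\KL(\pi\|\mu)\le\E_\pi\ell\le CD+C_2\KL(\pi\|\mu).
\]
Put $\lambda=1/C_2$ and apply \eqref{eq:gibbs} with $F=\pm\lambda\ell$.
\end{proof}

\section{Squared PCs can approximate zero-free distributions of small width}
\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\mu$ be $\rho$-zero-free and $0<\varepsilon<1$. There is a squared PC of size
\[
\exp\Big(O\big((w(\mu)+\log(n/\varepsilon))\cdot\log(n/\varepsilon)\cdot\log n\big)\Big)
\]
whose distribution $q$ satisfies $\TV(\mu,q)\le\varepsilon$.
\end{theorem}

We first treat a single cut. In this section $\|f\|^2=\sum_x|f(x)|^2$. The \emph{rank across $S$} of $f$ is the rank of the matrix with rows $x_S$, columns $x_{\bar S}$ and entries $f(x)$.

\begin{lemma}\label{lem:cut}
For every $S$ and $0<\delta\le1$, some real function within distance $2\delta$ of $\sqrt\mu$ has rank across $S$ at most $(n+1)^{O((I_S+\log(2/\delta))\log(n/\delta))}$.
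\end{lemma}

\begin{proof}
Let $\nu=\nu_S$ and $\ell=\log(\mu/\nu)$, so that $\sqrt\mu=\sqrt\nu\,e^{\ell/2}$. The factor $\sqrt\nu$ has rank one. We replace the exponential by a polynomial in $\ell$. Since Theorem~\ref{thm:conc} controls only a small range of exponents, we expand through a conformal map, as in the interpolation method of \citet{barvinok}.

Theorem~\ref{thm:conc} with $\mu$ and $\nu$ exchanged, together with Jensen's inequality, gives
\[
e^{-c\KL(\nu\|\mu)}\ge\E_\nu e^{\lambda\ell}=\E_\mu e^{-(1-\lambda)\ell}\ge e^{-I_S}.
\]
So $\KL(\nu\|\mu)\le CI_S$. Using the theorem in both directions, we get $\E_\nu e^{\sigma\ell}\le e^{CI_S}$ for $\sigma=-\lambda$ and for $\sigma=1+\lambda$. By convexity, this holds for all $\sigma$ in between.

By Lemma~\ref{lem:analytic}(d), some real polynomial $\tilde\ell$ of degree $d=O(\log(n/\delta))$ satisfies $|\ell-\tilde\ell|\le\delta$. Consider the vector-valued entire function
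\[
\psi(\zeta)=\sqrt\nu\,e^{\zeta\tilde\ell/2}.
\]
We have $\|\psi(1)-\sqrt\mu\|\le e^{\delta/2}-1\le\delta$. On the strip $-\lambda<\operatorname{Re}\zeta<1+\lambda$,
\[
\|\psi(\zeta)\|^2=\E_\nu e^{(\operatorname{Re}\zeta)\tilde\ell}\le e^{CI_S+2}.
\]
Fix a conformal bijection $\varphi$ from the unit disc to this strip with $\varphi(0)=0$. The point $\tau=\varphi^{-1}(1)$ has $|\tau|<1$, and $|\tau|$ depends only on $\lambda$. Write $\psi(\varphi(u))=\sum_j\psi_ju^j$. Cauchy's estimate gives $\|\psi_j\|\le e^{CI_S+1}$. So for some $k=O(I_S+\log(2/\delta))$,
\[
\Big\|\psi(1)-\sum_{j\le k}\psi_j\tau^j\Big\|\le\delta.
\]
Because $\varphi(0)=0$, each $\psi_j$ is $\sqrt\nu$ times a polynomial in $\tilde\ell$ of degree at most $j$. The real part of the truncated sum is thus $\sqrt\nu$ times a real polynomial in $x$ of degree at most $kd$, and it is within $2\delta$ of $\sqrt\mu$. This polynomial has at most $(n+1)^{kd}$ monomials, each of which contributes rank one.
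\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We combine the cuts by the hierarchical truncation of \citet{grasedyck}. Take an optimal vtree, put $\delta=\varepsilon/(8n)$, and let $r$ be the largest rank that Lemma~\ref{lem:cut} gives for its scopes. For each scope $S\ne[n]$, let $\Pi_S$ act on the variables in $S$ as the orthogonal projection onto the column space of the approximant. Then $\|\sqrt\mu-\Pi_S\sqrt\mu\|\le2\delta$.

Apply these projections to $\sqrt\mu$ one after another, ancestors before descendants, and call the result $f$. There are fewer than $2n$ of them and they are contractions, so $\|f-\sqrt\mu\|\le4n\delta=\varepsilon/2$. Every projection applied after $\Pi_S$ acts entirely inside $S$ or entirely outside $S$. Hence $f$ has rank at most $r$ across every scope.

Let $U_S$ be the column space of $f$ across $S$. If $S$ has children $S'$ and $S''$, then $U_S\subseteq U_{S'}\otimes U_{S''}$. So a basis of $U_S$ can be computed from bases of $U_{S'}$ and $U_{S''}$ with $r^2$ product nodes and $r$ sum nodes. This gives a structured PC of size $O(nr^3)$ for $f$, and a squared PC of size $O(n^2r^6)$ for $q=f^2/\|f\|^2$. By the Cauchy--Schwarz inequality,
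\[
\TV(\mu,q)\le\big\|\sqrt\mu-f/\|f\|\big\|\le2\|\sqrt\mu-f\|\le\varepsilon.\qedhere
\]
\end{proof}

\section{Conic PCs do not beat the information width}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\mu$ be $\rho$-zero-free and let $q$ be a distribution computed by a conic PC of dimension $s$. Then
\[
\TV(\mu,q)\ge1-4s\,e^{-cw(\mu)}\qquad\text{and}\qquad\KL(\mu\|q)\ge cw(\mu)-\log(8s).
\]
\end{theorem}

The theorem follows from a lemma that holds for every distribution. Its first step adapts the decomposition of monotone PCs used by \citet{martens}.

\begin{lemma}\label{lem:test}
Let $\mu$ be a distribution, let $0<\delta\le1$, and let $\cS$ be a family of sets that contains a scope of every vtree. Suppose that for each $S\in\cS$ there is an event $E_S$ with $\mu(E_S)\ge1-\delta$ and $\nu_S(E_S)\le\delta$. Then $\TV(\mu,q)\ge1-4s\delta^{1/3}$ for every distribution $q$ with a conic PC of dimension $s$.
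\end{lemma}

\begin{proof}
Take a node $v$ with scope $S\in\cS$ and replace its output by a formal vector $y$. At most one child of any product node depends on $y$. By induction, every node $u$ above $v$ computes an affine function of $y$ whose linear part depends only on the variables in $\scp(u)\setminus S$ and maps $\cK_v$ into $\cK_u$. At the root we obtain
\[
q=q_v+q',\qquad q_v(x)=\langle h_v(x_{\bar S}),f_v(x_S)\rangle\ge0,
\]
where $q'$ is computed by the conic PC in which $v$ outputs zero. Repeat this for all nodes with scope in $\cS$.

The circuit that remains computes zero. Otherwise, fix an input with nonzero output and descend from the root, into one nonzero child at each sum and into both children at each product. The visited scopes form a vtree that avoids $\cS$, which is impossible. Hence $q=\sum_vq_v$, where $q_v\ge0$ has rank at most $d_v$ across $\scp(v)\in\cS$.

Next we dominate each $q_v\neq0$ by a product. Let $a_v(x_S)$ be the row sums of its matrix, which add up to at most one. Normalize the nonzero rows to probability vectors, and choose among them a basis of maximum volume (a barycentric spanner, \citealp{awerbuch}). By Cramer's rule, every normalized row has coefficients in $[-1,1]$ in this basis. If $b_v$ is the average of the basis vectors, then $b_v$ is a distribution and
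\[
q_v(x)\le d_v\,a_v(x_S)\,b_v(x_{\bar S}).
\]

Let $T=\delta^{-1/3}$. Let $G$ be the set of all $x$ such that, for each of these nodes $v$ and $S=\scp(v)$,
\[
x\in E_S,\qquad a_v(x_S)\le T\mu_S(x_S),\qquad b_v(x_{\bar S})\le T\mu_{\bar S}(x_{\bar S}).
\]
Under $\mu$, each of the last two conditions fails with probability at most $1/T$. So $1-\mu(G)\le s(\delta+2/T)$. On the other hand, $q(G)\le\sum_vd_vT^2\delta\le sT^2\delta$. Therefore $\mu(G)-q(G)\ge1-4s\delta^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The family $\cS=\{S:I_S\ge w(\mu)\}$ contains a scope of every vtree. Let $c_0$ be the constant in the first inequality of Theorem~\ref{thm:conc}, and let $E_S=\{x:\log(\mu(x)/\nu_S(x))\ge c_0I_S/2\}$. Then $\nu_S(E_S)\le e^{-c_0I_S/2}$. By Markov's inequality,
\[
1-\mu(E_S)\le e^{\lambda c_0I_S/2-c_0I_S}\le e^{-c_0I_S/2}.
\]
Apply Lemma~\ref{lem:test} with $\delta=e^{-c_0w(\mu)/2}$. The bound on the divergence follows from \eqref{eq:bh}.
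\end{proof}

\begin{corollary}
If a conic PC of dimension $s$ is within total variation distance $0.99$ of a $\rho$-zero-free distribution, then a squared PC of size $s^{O(\log^2n)}$ is within distance $1/n$ of it.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} gives $w(\mu)=O(\log s)$, and $s\ge n$. Apply Theorem~\ref{thm:upper}.
\end{proof}

DPPs have PGCs of polynomial size \citep{zhang21}. The next two corollaries therefore separate PGCs from conic PCs under approximation.

\begin{corollary}
Fix a family of $3$-regular expander graphs. Let $A$ be the adjacency matrix of a member with $n$ vertices, and let $\mu$ be the DPP with kernel $\Id/2+A/12$. There is a constant $\gamma>0$ such that every distribution $q$ with a conic PC of dimension at most $e^{\gamma n}$ satisfies
\[
\TV(\mu,q)\ge1-4e^{-\gamma n}\qquad\text{and}\qquad\KL(\mu\|q)\ge\gamma n-\log8.
\]
\end{corollary}

\begin{proof}
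By \eqref{eq:dpp}, $\mu$ is $\frac12$-zero-free, $\E_\mu X_i=0$, and $\E_\mu X_iX_j=-1/36$ for every edge $ij$. Let $\partial S$ be the set of edges leaving $S$, and let $F=-\sum_{ij\in\partial S}x_ix_j$. Then $\E_\mu F=|\partial S|/36$ and $\E_{\nu_S}F=0$. Also $|\Delta_iF|\le6$ and $\sum_i(\Delta_iF)^2\le24|\partial S|$.

Lemma~\ref{lem:lsi} for $\nu_S$ and \eqref{eq:herbst} give $\log\E_{\nu_S}e^{\theta F}\le C\theta^2|\partial S|$ for $0\le\theta\le1/6$. By \eqref{eq:gibbs}, $I_S\ge(\theta/36-C\theta^2)|\partial S|$, which is $\Omega(|\partial S|)$ for a small constant $\theta$. Balanced sets in an expander have $|\partial S|=\Omega(n)$. So $w(\mu)=\Omega(n)$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\begin{corollary}
Let $\mu$ be the uniform distribution on the spanning trees of the complete graph with $m\ge4$ vertices. Every distribution $q$ with a conic PC of dimension $s$ satisfies $\TV(\mu,q)\ge1-4se^{-\Omega(m)}$.
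\end{corollary}

\begin{proof}
This DPP is not zero-free, so we use Lemma~\ref{lem:test} directly. Let $\cS$ consist of the balanced subsets of the $n=\binom m2$ edges. Let $E_S$ be the event that no vertex is isolated, so that $\mu(E_S)=1$. A sample from $\nu_S$ has the form $(T\cap S)\cup(T'\setminus S)$ for independent uniform trees $T$ and $T'$. Let $Z$ be its number of isolated vertices.

Let $\alpha_v$ be the fraction of the edges at $v$ that lie in $S$. By Pr\"ufer's encoding, $v$ is a leaf with probability $(1-1/m)^{m-2}\ge1/e$, and then its neighbour is uniform. Thus $\E Z\ge e^{-2}\sum_v\alpha_v(1-\alpha_v)$. The number $(m-1)^2\sum_v\alpha_v(1-\alpha_v)$ is the size of the cut $(S,\bar S)$ in the line graph of the complete graph. The Laplacian of that graph has spectral gap $m$, so the cut has size at least $m|S||\bar S|/n\ge2mn/9$. Hence $\E Z\ge m/(9e^2)$.

\citet{pemantle} show that under a strongly Rayleigh distribution on sets of size $k$, a $1$-Lipschitz function falls short of its mean by $t$ or more with probability at most $e^{-t^2/(8k)}$. The pair $(T,T')$ is a DPP with a symmetric kernel, hence strongly Rayleigh \citep{borcea}, with $k=2(m-1)$. The function $Z/2$ is $1$-Lipschitz. So $\nu_S(E_S)=\Pr[Z=0]\le e^{-\Omega(m)}$.
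\end{proof}

\section{Monotone PCs versus DPPs of constant width}
\label{sec:monotone}

It remains to decide whether Theorem~\ref{thm:upper} needs negative weights.

\begin{theorem}\label{thm:monotone}
For infinitely many $n$ there is an explicit DPP $\mu$ on $n$ items, whose kernel has eigenvalues $1/4$ and $3/4$, with the following properties.
\begin{enumerate}
\item $w(\mu)\le\log3$. In particular, a squared PC of size $\exp(O(\log^3n))$ is within total variation distance $1/n$ of $\mu$.
\item Every distribution with a monotone PC of size at most $\exp(n^{1/80})$ is at total variation distance $1-o(1)$ from $\mu$.
\end{enumerate}
\end{theorem}

We have not optimized the exponent $1/80$. Lemma~\ref{lem:test} cannot prove this theorem, since it also applies to squared PCs. Instead we cut a monotone PC into many small blocks, using the depth reduction of \citet{vsbr}. What matters is that all the blocks come from one short list.

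\begin{lemma}\label{lem:blocks}
Let the distribution $q$ have a monotone PC of size $s$, and let $1\le L\le n$. There is a list of at most $2s^2$ distributions, each on at most $L$ variables, such that $q$ is a mixture of products of at most $9n/L$ members of the list whose scopes partition $[n]$.
\end{lemma}

\begin{proof}
For a node $v$ and a node $t$ below or equal to it, let $[v:t]$ be the coefficient of $f_t$ in $f_v$. It is the sum, over all paths from $v$ to $t$, of the product of the sum weights on the path and the outputs of the other children of its product nodes. It is a nonnegative function of the variables in $\scp(v)\setminus\scp(t)$. Call the functions $f_v$ and $[v:t]$ \emph{pieces}.

If $f_v$ has $k\ge2$ variables, then
\[
f_v=\sum_u[v:u]\,f_{u_1}f_{u_2},
\]
where $u$ ranges over the product nodes below or equal to $v$ that have more than $k/2$ variables while their children $u_1,u_2$ have at most $k/2$ each. If $[v:t]$ has $k\ge2$ variables, then
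\[
[v:t]=\sum_u[v:u]\,f_{u_1}\,[u_2:t],
\]
where $u$ ranges over the product nodes on paths from $v$ to $t$ whose child $u_2$ on the path satisfies $|\scp(u)\setminus\scp(t)|>k/2\ge|\scp(u_2)\setminus\scp(t)|$. If $f_{u_1}$ has more than $k/2$ variables, expand it by the first identity. So every piece on $k\ge2$ variables is a sum of products of at most five pieces on at most $k/2$ variables each.

Starting from the root, expand until all pieces have at most $L$ variables. Consider one of the resulting products. Among the pieces expanded on the way to it, those whose number of variables lies in $(2^jL,2^{j+1}L]$ have disjoint scopes. So there were at most $\sum_{j\ge0}n/(2^jL)=2n/L$ expansions, and the product has at most $1+8n/L$ factors. Finally, normalize the nonzero pieces and absorb the constants into the mixture weights.
\end{proof}

Below, $\|F\|_p$ is the $L^p$ norm under the uniform distribution, and $\|F\|_\pi$ is the $L^2$ norm under $\pi$. Hypercontractivity states that $\|F\|_p\le(p-1)^{3/2}\|F\|_2$ for $p\ge2$ and $\deg F\le3$ \citep{odonnell}. If $\pi$ has density at most $e^B$ with respect to the uniform distribution, where $B\ge1$, it follows that
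\begin{equation}\label{eq:hyper}
\|F\|_\pi^2\le\big(\E_\pi|F|^{2B}\big)^{1/B}\le e\|F\|_{2B}^2\le e(2B)^3\|F\|_2^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let $m$ be a large power of $5$, let $N=m^{12}+1$, and let $n=mN$. As $N-1$ is a prime power congruent to $1$ modulo $4$, Paley's construction of conference matrices gives a symmetric orthogonal $N\times N$ matrix $H$ with zero diagonal and all other entries $\pm(N-1)^{-1/2}$. Let $\mu_0$ be the DPP with kernel $\Id/2+H/4$, and let $\mu$ consist of $m$ independent copies of $\mu_0$. Then $\mu$ is a $\frac12$-zero-free DPP.

\textbf{The width.} For $|A|=k$, Hadamard's inequality gives $\det(H_A)^2\le(k/N)^k$. By \eqref{eq:dpp} and Parseval's identity, the density of the marginal of $\mu_0$ on $\alpha N$ items has squared $L^2$ norm at most
\[
1+\sum_{k\ge2}\Big(\frac{e\alpha N}k\Big)^k4^{-k}\Big(\frac kN\Big)^k=1+\sum_{k\ge2}\Big(\frac{e\alpha}4\Big)^k\le1+2\alpha.
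\]
For $\alpha=1$, Jensen's inequality shows that the divergence of $\mu_0$ from the uniform distribution is at most $\log3$. So every cut of $\mu_0$ has mutual information at most $\log3$. Any vtree in which each copy is a scope now proves the first claim. Multiplying over the copies, we also see that every marginal of $\mu$ on at most $N$ items has a density of $L^2$ norm at most $e$.

\textbf{A test.} Let
\[
Q(x)=\sum_{\text{copies}}\ \sum_{i<j<k}H_{ij}H_{jk}H_{ki}\,x_ix_jx_k.
\]
Within one copy, the squared coefficients sum to $\binom N3/(N-1)^3\in[1/7,1/6]$. By \eqref{eq:dpp}, $\E_{\mu_0}X_iX_jX_k=H_{ij}H_{jk}H_{ki}/4$. Hence $\E_\mu Q\ge m/28$. By the Cauchy--Schwarz inequality and hypercontractivity with $p=4$, each copy contributes $O(1)$ to the variance. Chebyshev's inequality gives
\begin{equation}\label{eq:muQ}
\mu(Q\ge m/56)=1-O(1/m).
\end{equation}
We need one more property of $Q$. Let $W$ be the matrix whose entry in row $i$ and column $\{j,k\}$ is the coefficient of $x_ix_jx_k$ in $Q$, and zero if $i\in\{j,k\}$. It is block diagonal over the copies, and within one copy
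\[
(WW^\top)_{ii'}=\frac1{2(N-1)}\Big(\big((HH^\top)_{ii'}\big)^2-\sum_jH_{ij}^2H_{i'j}^2\Big).
\]
The first term is the identity matrix and the subtracted term is positive semidefinite. Thus $\|W\|\le m^{-6}$.

\textbf{Reduction to products of bounded density.} Let $q$ have a monotone PC of size $s\le\exp(n^{1/80})\le\exp(m^{1/6})$. Apply Lemma~\ref{lem:blocks} with $L=N/m$, so that each product has at most $9m^2$ blocks. Put $T=s^4m^2$, and let $G$ be the set of all $x$ at which every member of the list has density at most $T$. One member exceeds $T$ on a set of uniform measure at most $1/T$, and hence of $\mu$-measure at most $e/\sqrt T$. So
\begin{equation}\label{eq:muG}
\mu(G)\ge1-2e/m.
\end{equation}
In each member, remove the mass where the density exceeds $T$ and spread it uniformly. This does not decrease its values on $G$. Therefore $q(G\cap\{Q\ge m/56\})$ is at most the maximum of $\pi(Q\ge m/56)$ over all products $\pi=\bigotimes_b\pi_b$ with at most $9m^2$ blocks $b$, each of size at most $N/m$ and density at most $T+1$.

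\textbf{Such products fail the test.} Fix such a $\pi$. We have $\log(T+1)=O(m^{1/6})$. By \eqref{eq:hyper}, there is $\beta=O(m^{1/4})$ such that
\begin{equation}\label{eq:beta}
\|F\|_\pi\le\beta\|F\|_2
\end{equation}
for every $F$ of degree at most $3$ that depends on at most three blocks. For a set $J$ of blocks, let $Q_J$ collect the monomials of $Q$ that meet exactly the blocks in $J$. Let $\E_b$ denote integration over block $b$ with respect to $\pi_b$. We split $Q$ into three parts.

\begin{enumerate}
\item The monomials inside a single block $b$ satisfy $\|Q_{\{b\}}\|_2\le(|b|/N)^{3/2}\le m^{-1/2}|b|/N$. The block sizes add up to $mN$, so
\[
\Big\|\sum_bQ_{\{b\}}\Big\|_\pi\le\beta\sqrt m.
\]

\item For $|J|\ge2$, let $Q_J^\circ=\prod_{b\in J}(1-\E_b)\,Q_J$. The operators $\E_b$ are commuting orthogonal projections in $L^2(\pi)$. So the functions $Q_J^\circ$ are pairwise orthogonal, and
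\[
\Big\|\sum_{|J|\ge2}Q_J^\circ\Big\|_\pi^2\le\sum_J\|Q_J\|_\pi^2\le\beta^2\|Q\|_2^2\le\beta^2m.
\]

\item For $|J|\ge2$, telescoping gives $\|Q_J-Q_J^\circ\|_\pi\le\sum_{b\in J}\|\E_bQ_J\|_\pi$. Arrange the coefficients of $Q_J$ in a matrix indexed by the parts of the monomials inside and outside $b$. This matrix is the direct sum of a submatrix of $W$ and a submatrix of $W^\top$, so its norm is at most $m^{-6}$. The coefficients of $\E_bQ_J$ are obtained by applying it to the vector of moments of $\pi_b$ of degrees one and two. By \eqref{eq:beta} and duality, that vector has Euclidean norm at most $\beta$. Hence $\|\E_bQ_J\|_\pi\le\beta^2m^{-6}$. There are $O(m^6)$ sets $J$ of at most three blocks, so
\[
\Big\|\sum_{|J|\ge2}(Q_J-Q_J^\circ)\Big\|_\pi=O(\beta^2).
\]
\end{enumerate}

Altogether $\|Q\|_\pi=O(m^{3/4})$, and therefore $\pi(Q\ge m/56)=O(m^{-1/2})$. The event $G\cap\{Q\ge m/56\}$ thus has probability $O(m^{-1/2})$ under $q$. By \eqref{eq:muQ} and \eqref{eq:muG}, it has probability $1-O(1/m)$ under $\mu$. We conclude that $\TV(\mu,q)=1-O(m^{-1/2})$.
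\end{proof}

\end{document}
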